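\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vect}{span}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}

\title{Stable uncertainty principles in groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
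We study the recovery of a signal on a finite abelian group $G$, with spectrum in a set $\Sigma$, when its samples on a set $S$ are lost. By the Donoho--Stark argument, recovery is stable if $|S||\Sigma|<|G|$. For $G=\Z_p$ with $p$ prime, Tao proved uniqueness whenever $|S|+|\Sigma|\le p$, but his algebraic proof gives no stability bound independent of $p$. We prove that, for arbitrary sets with $|S|,|\Sigma|\le p/2$ and $|S||\Sigma|\le Kp$, the condition number is bounded in terms of $K$ alone. For $1\le K\le c\log\log p$ it is at most $e^{CK}$. This is the analogue of Nazarov's inequality, and it is optimal up to the value of $C$. In an arbitrary finite abelian group, we show that instability at bounded $K$ forces $S$ to contain almost all of a coset of a large subgroup. The optimal bound comes from sampling an auxiliary flow and closing the blind spot $S$ with a Remez-Tur\'an inequality.
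\end{abstract}

\maketitle

\section{Introduction}

This paper concerns signals on a finite abelian group $G$ whose frequencies lie in one given set and whose samples are lost on another. Neither set is assumed to have any structure. For $\Sigma\subseteq\widehat G$, the signals form the space
\[
PW_\Sigma:=\{f:G\to\mathbb{C}:\ \supp\widehat f\subseteq\Sigma\},
\qquad
\widehat f(\xi)=|G|^{-1/2}\sum_{x\in G}f(x)\overline{\xi(x)}.
\]
We write $\norm{\cdot}$ for the $\ell^2$ norm, for which this transform is unitary. The set $S\subseteq G$ of lost samples is the \emph{blind spot}.

The \emph{annihilation constant} $\cC(S,\Sigma)\le\infty$ is the least number such that
\begin{equation}\label{ann}
\norm{f}\le \cC(S,\Sigma)\bigl(\norm{f\un_{S^c}}+\norm{\widehat f\un_{\Sigma^c}}\bigr)
\quad\text{for all } f:G\to\mathbb{C}.
\end{equation}
Up to an additive error of at most $1$, it is the factor by which noise is amplified when $f\in PW_\Sigma$ is recovered from its samples off $S$; see Lemma \ref{basic}.

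\begin{example}\label{ex}
If $|S||\Sigma|\le K|G|$ with $K<1$, the argument of Donoho and Stark \cite{DS} gives
\begin{equation}\label{DSbound}
\cC(S,\Sigma)\le 1+(1-K)^{-1/2}.
\end{equation}
For general groups nothing survives at $K=1$. If $S$ is a subgroup and $\Sigma=S^\perp$, then $|S||\Sigma|=|G|$ and $\un_S\in PW_\Sigma$, so $\cC(S,\Sigma)=\infty$.

On the real line there is no such threshold. Benedicks \cite{Be} and Amrein and Berthier \cite{AB} showed that no nonzero function has both support and spectrum of finite measure. Nazarov \cite{Na1} proved that the analogue of \eqref{ann} holds with the constant $Ce^{C|S||\Sigma|}$.
\end{example}

A group of prime order has no subgroup that could play the role of $S$ in this example. This leads to the following problem.

\begin{problem}\label{pro}
Let $p$ be prime, identify $\Z_p$ with its dual, and let $K\ge1$. Suppose that $S,\Sigma\subseteq\Z_p$ satisfy
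\begin{equation}\label{hyp}
|S|\le p/2,\qquad|\Sigma|\le p/2,\qquad |S||\Sigma|\le Kp.
\end{equation}
Is $\cC(S,\Sigma)$ bounded by a function of $K$ alone? If so, how fast does the bound grow with $K$? In other finite abelian groups, are subgroups the only obstruction to such a bound?
\end{problem}

\begin{remark}\label{nec}
Some restriction on the individual sizes is needed. Take $\Sigma=\{0,1\}$ and $S=\Z_p\setminus\{0,1\}$, so that $|S||\Sigma|\le 2p$. The signal $1-e^{2\pi ix/p}$ shows that $\cC(S,\Sigma)\to\infty$ as $p\to\infty$. The fraction $1/2$ is not essential; see Corollary \ref{corotheta}.
\end{remark}

\subsection{Stability beyond the Donoho--Stark range}

Tao \cite{Ta} deduced from Chebotarev's theorem on the minors of the Fourier matrix that $\cC(S,\Sigma)<\infty$ in $\Z_p$ whenever $|S|+|\Sigma|\le p$. Meshulam \cite{Me} extended this to other groups. These results are algebraic, and their lack of quantitative content has been noted several times \cite{Tr,GJ,BLM}. Bandeira, Lewis and Mixon \cite{BLM} observed that discrete Gaussians rule out a robust version in Tao's full range.

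The quantitative bounds that we know for $K\ge1$ need further hypotheses. For instance, one of the sets is an interval \cite{DL}, or is random \cite{CR,Tr,GJ}, or satisfies a Fourier restriction estimate \cite{IJM}. The higher-dimensional forms of Nazarov's theorem \cite{Ja,GY} concern groups with a continuous variable. To our knowledge, no bound independent of $p$ was known for arbitrary sets satisfying \eqref{hyp} with $K>1$.

Our first result answers the first question of Problem \ref{pro}.

\begin{theorem}\label{thmA}
There is an absolute constant $C_1$ such that, for every prime $p$, every $K\ge1$ and all $S,\Sigma$ satisfying \eqref{hyp},
\[
\cC(S,\Sigma)\le\exp\exp\exp(C_1K).
\]
\end{theorem}

This large bound is needed only for primes that are small in terms of $K$. For all other primes we obtain Nazarov's rate, which is the correct one.

\begin{theorem}\label{thmB}
There is an absolute constant $C_0$ with the following property. If $K\ge1$, $\log p\ge e^{C_0K}$, and $S,\Sigma$ satisfy \eqref{hyp}, then
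\[
\norm{f}\le e^{C_0K}\bigl(\norm{f\un_{S^c}}+\norm{\widehat f\un_{\Sigma^c}}\bigr)
\quad\text{for all } f:\Z_p\to\mathbb{C}.
\]
Conversely, if $1\le K\le p/4$, there are intervals $S,\Sigma$ satisfying \eqref{hyp} with $\cC(S,\Sigma)\ge e^{K/6}/14$.
\end{theorem}

A more explicit version of the upper bound is given in Theorem \ref{large}. We do not know whether the bound $e^{C_0K}$ holds for all primes; see Remark \ref{open}.

These results apply to the dictionary formed by the $p$ spikes $\delta_x$ and the $p$ normalized characters of $\Z_p$. Coherence estimates control its subfamilies only up to about $2\sqrt p$ elements.

\begin{coro}\label{coroS}
For every $K\ge1$ and every prime $p$, each family of at most $\min(2\sqrt{Kp},\,p/2)$ elements of this dictionary has least singular value at least $c(K)>0$. Moreover, there is an absolute $c>0$ such that, for large $p$, each family of at most $c\sqrt{p\log\log p}$ elements has least singular value at least $1/(3\log p)$.
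\end{coro}

Our last result answers the third question of Problem \ref{pro}.

\begin{theorem}\label{thmC}
For $K\ge1$ and $0<\theta<1$ there are constants $C=C(K,\theta)$ and $D=D(K,\theta)$ with the following property. Let $G$ be any finite abelian group, and let $|S||\Sigma|\le K|G|$. Then either $\cC(S,\Sigma)\le C$, or there are a subgroup $H\le G$ and a point $x\in G$ such that
\[
|H|\ge |S|/D\qquad\text{and}\qquad |S\cap(x+H)|\ge(1-\theta)|H|.
\]
\end{theorem}

In particular, $\cC(S,\Sigma)\le C(K,1/2)$ whenever $G$ has no subgroup of order between $|S|/D(K,1/2)$ and $2|S|$. The theorem of Green and Sanders \cite{GS} also produces cosets from Fourier information, but it requires integer-valued functions. Here the signals take arbitrary complex values.

\subsection{Technical overview}

Our use of a Remez-Tur\'an inequality follows the work of Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero \cite{AGHJKR}. They compensate for missing spatial samples by sampling an evolution of the signal, and they close the remaining blind spots with Remez-Tur\'an inequalities. When their model has no such inequality at hand, they approximate it by a model that does, with an error small enough to beat the Remez constant.

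Problem \ref{pro} comes with no evolution, but our argument can be phrased in similar terms. For $h\ne0$ in $\Z_p$, there is a natural unitary flow $u_t$, $0\le t\le1$, joining a signal $u$ to its translate $u(\cdot+h)$. The space-time samples $u_t(x)$, $x\notin S$, are the values of a trigonometric polynomial with $|\Sigma|$ terms outside a set of measure $|S|/p$. By a Remez-Tur\'an inequality of Nazarov, they determine $u$ with condition number $e^{CK}$. Of course, only the time $t=0$ is actually observed. But if $h$ is an almost period of $u$, the other times add almost nothing, and the estimate passes to the samples at $t=0$.

The difficulty is that a signal hidden in the blind spot cannot be expected to have a nonzero almost period. It may be a superposition of pieces adapted to unrelated arithmetic progressions. We show that a suitable average of its translates is again hidden in $S$ and has many almost periods. Averaging translates to isolate a structured piece is a finite form of the weak limit argument of Amemiya and It\^o \cite{AI}. We select the average by the energy increment method of additive combinatorics. Finding almost periods by pigeonholing in a family of small entropy is in the spirit of Croot and Sisask \cite{CS}.

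In a general group, we move the hidden signal along sums of almost periods. A finite version of the dimension count of Amrein and Berthier \cite{AB} shows that it cannot move far, and this produces the subgroup.

\subsection{Paper organization and contributions}

Section \ref{sec2} constructs hidden signals with many almost periods, in any finite abelian group. Section \ref{sec3} combines this with the Remez-Tur\'an inequality to prove Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{coroS}. Section \ref{sec4} proves Theorem \ref{thmC}. The two substantial results that we quote are Theorem \ref{naz} and Chebotarev's theorem.

\section{Averaging a signal hidden in the blind spot}\label{sec2}

In this section $G$ is a finite abelian group, $K\ge1$, and
\[
s:=|S|\ge1,\qquad |S||\Sigma|\le K|G|.
\]
We write $T_hf(x)=f(x+h)$. These translations are unitary and preserve $PW_\Sigma$.

\subsection{Bandlimited signals on a finite group}

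\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item[(i)] If $f\in PW_\Sigma$, then $\norm{f}_\infty^2\le (K/s)\norm f^2$.
\item[(ii)] If $(e_j)$ is an orthonormal system in $PW_\Sigma$ and $A\subseteq G$, then $\sum_j\norm{e_j\un_A}^2\le K|A|/s$.
\item[(iii)] Let $B$ be the least constant such that $\norm f\le B\norm{f\un_{S^c}}$ for all $f\in PW_\Sigma$. Then $B\le\cC(S,\Sigma)\le B+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $PW_\Sigma$. For $f\in PW_\Sigma$ we have $f(x)=\langle f,Q\delta_x\rangle$, and $\norm{Q\delta_x}^2=|\Sigma|/|G|\le K/s$. This gives (i), and Bessel's inequality gives (ii).

The first inequality in (iii) is immediate. For the second, let $f$ be arbitrary and put $r=\norm{f-Qf}=\norm{\widehat f\un_{\Sigma^c}}$. Then
\[
\norm f\le\norm{Qf}+r\le B\bigl(\norm{f\un_{S^c}}+r\bigr)+r.\qedhere
\]
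\end{proof}

The proofs of (i) and (iii) also apply when $K<1$, and then they give \eqref{DSbound}.

\begin{definition}
A signal $f\in PW_\Sigma$ is \emph{$\eps$-hidden} if $\norm f=1$ and $\norm{f\un_{S^c}}\le\eps$. For such a signal and $\tau>0$, we set
\[
L_\tau(f)=\{x\in S:\ |f(x)|>\tau/\sqrt s\}.
\]
\end{definition}

By Lemma \ref{basic}(iii), an $\eps$-hidden signal exists as soon as $\cC(S,\Sigma)>1+1/\eps$.

\begin{lemma}\label{level}
Let $f$ be $\eps$-hidden, with $\eps,\tau\le1/2$, and let $L=L_\tau(f)$. Then $\norm{f\un_{L^c}}\le\tau+\eps$ and $|L|\ge s/(2K)$.
\end{lemma}

\begin{proof}
We have $\norm{f\un_{S\setminus L}}\le\tau$, which gives the first claim. It also gives $\norm{f\un_L}^2\ge1-\tau^2-\eps^2\ge1/2$, and the second claim follows from Lemma \ref{basic}(i).
\end{proof}

Next, we show that bandlimited signals have few essentially different restrictions to a set of size comparable to $s$.

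\begin{lemma}\label{entropy}
Let $|A|\le Ms$ and $0<\eps\le1$. The closed unit ball of $PW_\Sigma$ can be partitioned into at most $\exp(256KM\eps^{-3})$ classes such that $\norm{(f-f')\un_A}\le\eps$ whenever $f$ and $f'$ lie in the same class.
\end{lemma}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $PW_\Sigma$ consisting of eigenvectors of the positive operator $f\mapsto Q(f\un_A)$. The eigenvalues are $\lambda_j=\norm{e_j\un_A}^2$, and their sum is at most $KM$ by Lemma \ref{basic}(ii). Hence the span $V$ of the $e_j$ with $\lambda_j>\eps^2/16$ has dimension $n\le16KM\eps^{-2}$. On the orthogonal complement of $V$ in $PW_\Sigma$ we have $\norm{f\un_A}\le\frac\eps4\norm f$.

By the usual volume bound, the unit ball of $V$ is covered by at most $(1+8/\eps)^{2n}\le e^{16n/\eps}$ balls of radius $\eps/4$. Classify signals by the first of these balls that contains their projection onto $V$. Two signals in the same class satisfy
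\[
\norm{(f-f')\un_A}\le\frac\eps2+\frac\eps4\norm{f-f'}\le\eps.\qedhere
\]
\end{proof}

\subsection{Averages of translates}

Fix $0<\eps\le1/2$ and an $\eps$-hidden signal $f$. Each complex number $z$ satisfies $\operatorname{Re}(\zeta z)\ge|z|/\sqrt2$ for some $\zeta\in\{\pm1,\pm i\}$. By Lemma \ref{level} with $\tau=1/2$, we can therefore choose one such $\zeta$ and a set $X_0\subseteq S$ with
\begin{equation}\label{X0}
|X_0|\ge\frac{s}{8K},\qquad \operatorname{Re}(\zeta f(x))\ge\frac1{\sqrt{8s}}\quad(x\in X_0).
\end{equation}
For a nonempty set $X\subseteq X_0$, define
\[
f_X=\frac1{|X|}\sum_{x\in X}T_xf\in PW_\Sigma,
\qquad
A_X=\Bigl\{y\in G:\ |f_X(y)|>\frac{\eps^2}{\sqrt s}\Bigr\}.
\]

\begin{lemma}\label{avg}
For every nonempty $X\subseteq X_0$,
\[
\frac1{8K}\le\norm{f_X}^2\le1,\qquad |A_X|\le\eps^{-4}s,\qquad \norm{f_X\un_{A_X^c}}\le2\eps.
\]
\end{lemma}

\begin{proof}
The triangle inequality gives $\norm{f_X}\le1$, and the bound on $|A_X|$ follows. By \eqref{X0}, $|f_X(0)|^2\ge1/(8s)$. Lemma \ref{basic}(i) then gives $\norm{f_X}^2\ge1/(8K)$.

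Put $w=f_X\un_{A_X^c}$. Since $\norm{f\un_S}_1\le\sqrt s$, we have for every $x$
\[
|\langle w,T_xf\rangle|\le\norm w_\infty\norm{f\un_S}_1+\norm w\,\norm{f\un_{S^c}}\le\eps^2+\eps\norm w.
\]
Averaging over $x\in X$ gives $\norm w^2=\langle w,f_X\rangle\le\eps^2+\eps\norm w$. Hence $\norm w\le2\eps$.
\end{proof}

We now select an average that agrees, on the set where it is large, with many individual translates of $f$.

\begin{lemma}\label{incr}
There are nonempty sets $Y\subseteq X\subseteq X_0$ such that
\[
|Y|\ge\frac s{8K}\exp(-514K\eps^{-9})
\quad\text{and}\quad
\norm{(T_xf-f_X)\un_{A_X}}\le3\eps\quad(x\in Y).
\]
\end{lemma}

\begin{proof}
Put $N=\exp(256K\eps^{-7})$ and start with $X=X_0$. Given $X$, apply Lemma \ref{entropy} with $A=A_X$ and $M=\eps^{-4}$. It partitions $X$ into at most $N$ nonempty cells $Z$ such that
\begin{equation}\label{cell}
\norm{(T_xf-T_{x'}f)\un_{A_X}}\le\eps\qquad(x,x'\in Z).
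\end{equation}
Give each cell the weight $\pi_Z=|Z|/|X|$, and call it large if $\pi_Z\ge\eps^2/N$. The cells that are not large have total weight at most $\eps^2$.

If some large cell satisfies $\norm{f_Z}^2\ge\norm{f_X}^2+\eps^2$, replace $X$ by $Z$ and repeat. Since $\norm{f_X}^2\le1$, this happens at most $\eps^{-2}$ times.

When the process stops, the identity $f_X=\sum_Z\pi_Zf_Z$ gives
\[
\sum_Z\pi_Z\norm{f_Z-f_X}^2=\sum_Z\pi_Z\bigl(\norm{f_Z}^2-\norm{f_X}^2\bigr)\le2\eps^2.
\]
Indeed, the large cells contribute at most $\eps^2$ to the second sum, and so do the others. The large cells have total weight at least $3/4$, so one of them, which we call $Y$, satisfies $\norm{f_Y-f_X}\le2\eps$. Averaging \eqref{cell} over $x'\in Y$ gives $\norm{(T_xf-f_Y)\un_{A_X}}\le\eps$ for $x\in Y$. This proves the second claim.

We have passed to a large cell at most $\eps^{-2}+1\le2\eps^{-2}$ times. Each time, the cardinality was divided by at most $N\eps^{-2}\le\exp(257K\eps^{-7})$. Together with \eqref{X0}, this gives the bound on $|Y|$.
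\end{proof}

\subsection{Almost periodicity}

\begin{prop}\label{key}
Let $0<\eps\le1/2$ and $\delta=40\sqrt K\,\eps$. If an $\eps$-hidden signal exists, then there is a $\delta$-hidden signal $u$ whose set of almost periods
\[
U=\{h\in G:\ \norm{T_hu-u}\le\delta\}
\]
satisfies $|U|\ge s\exp(-600K\eps^{-9})$.
\end{prop}

\begin{proof}
Take $X$ and $Y$ from Lemma \ref{incr}, and put $g_x=T_{-x}f_X$ for $x\in Y$. By Lemmas \ref{avg} and \ref{incr},
\begin{equation}\label{gx}
\begin{split}
\norm{g_x\un_{S^c}}&=\norm{f_X\un_{S^c-x}}\\
&\le\norm{f_X\un_{A_X^c}}+\norm{(f_X-T_xf)\un_{A_X}}+\norm{(T_xf)\un_{S^c-x}}\le6\eps.
\end{split}
\end{equation}
Thus all the signals $g_x$ are concentrated on the same set $S$.

Apply Lemma \ref{entropy} with $A=S$ and $M=1$. It gives a subset $Y'\subseteq Y$ with $|Y'|\ge|Y|\exp(-256K\eps^{-3})$ such that $\norm{(g_x-g_{x'})\un_S}\le\eps$ for $x,x'\in Y'$. By \eqref{gx},
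\[
\norm{g_x-g_{x'}}\le13\eps\qquad(x,x'\in Y').
\]
Fix $x\in Y'$ and let $u=g_x/\norm{g_x}$. We have $\norm{g_x}\ge(8K)^{-1/2}$ and $13\sqrt8<40$, so $u$ is $\delta$-hidden. Since $T_{x-x'}g_x=g_{x'}$, the set $U$ contains $x-Y'$. Finally, for $\eps\le1/2$,
\[
\log(8K)+514K\eps^{-9}+256K\eps^{-3}\le600K\eps^{-9}.\qedhere
\]
\end{proof}

\section{The Remez-Tur\'an property and closing the blind spot}\label{sec3}

We now take $G=\Z_p$ and write $e(t)=e^{2\pi it}$. The circle $\T=\R/\Z$ carries Lebesgue measure of total mass one.

\subsection{Sparse trigonometric polynomials}

We use the following form of the Remez-Tur\'an inequality, in which the exponent is proportional to the measure of the omitted set. It is the $L^2$ case of the main theorem of \cite{Na2}.

\begin{theorem}[Nazarov]\label{naz}
There is an absolute constant $a>0$ with the following property. If $P$ is a trigonometric polynomial on $\T$ with at most $n$ nonzero coefficients, and $F\subseteq\T$ is measurable with $|F|\le1/2$, then
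\[
\int_\T|P|^2\le2e^{2an|F|}\int_{\T\setminus F}|P|^2.
\]
\end{theorem}

\subsection{Sampling the translation flow}

Let $p$ be an odd prime and let $h\in\Z_p\setminus\{0\}$. For $\xi\in\Z_p$, let $n_\xi$ be the integer in $(-p/2,p/2)$ that is congruent to $h\xi$. Define the flow $u_t$ of a signal $u$ by
\[
\widehat{u_t}(\xi)=e(tn_\xi/p)\,\widehat u(\xi),\qquad0\le t\le1.
\]
Then $u_0=u$ and $u_1=T_hu$. Since $|n_\xi|<p/2$, we have $|e(tn_\xi/p)-1|\le|e(n_\xi/p)-1|$. Hence, by Plancherel's identity,
\begin{equation}\label{slow}
\norm{u_t-u}\le\norm{T_hu-u},\qquad0\le t\le1.
\end{equation}

\begin{lemma}\label{flow}
Assume \eqref{hyp}. For every $u\in PW_\Sigma$ and every $h\ne0$,
\begin{equation}\label{spacetime}
\norm u^2\le2e^{2aK}\int_0^1\sum_{x\notin S}|u_t(x)|^2\,\mathrm{d}t.
\end{equation}
Consequently,
\begin{equation}\label{static}
\norm u\le\sqrt2\,e^{aK}\bigl(\norm{u\un_{S^c}}+\norm{T_hu-u}\bigr).
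\end{equation}
\end{lemma}

\begin{proof}
Since $p$ is prime, multiplication by $h$ permutes $\Z_p$. In particular, the integers $n_\xi$ are distinct. The polynomial
\[
P(y)=\sum_{\xi\in\Sigma}\widehat u(\xi)\,e(n_\xi y)
\]
therefore has at most $|\Sigma|$ terms and satisfies $\int_\T|P|^2=\norm u^2$. By Fourier inversion,
\[
P\Bigl(\frac{k+t}p\Bigr)=\sqrt p\;u_t(hk),\qquad k=0,\dots,p-1,\quad0\le t<1.
\]
Let $F$ be the union of the arcs $[k/p,(k+1)/p)$ for which $hk\in S$. Then $|F|=|S|/p\le1/2$ and $|\Sigma||F|\le K$. Moreover,
\[
\int_{\T\setminus F}|P|^2=\int_0^1\sum_{x\notin S}|u_t(x)|^2\,\mathrm{d}t.
\]
Theorem \ref{naz} gives \eqref{spacetime}. By \eqref{slow}, $\norm{u_t\un_{S^c}}\le\norm{u\un_{S^c}}+\norm{T_hu-u}$, and \eqref{static} follows.
\end{proof}

\subsection{Large primes}

\begin{theorem}\label{large}
Assume \eqref{hyp}, and put $B=120\sqrt K\,e^{aK}$. If
\[
\max(|S|,|\Sigma|)>\exp(600KB^9),
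\]
then $\cC(S,\Sigma)\le B+1$.
\end{theorem}

\begin{proof}
Replacing $f$ by $\widehat f$ in \eqref{ann} shows that $\cC(S,\Sigma)=\cC(\Sigma,-S)$. We may thus assume that $|S|\ge|\Sigma|$.

Suppose that $\cC(S,\Sigma)>B+1$. Then there is an $\eps$-hidden signal with $\eps=1/B$. Proposition \ref{key} gives a $\delta$-hidden signal $u$, where $\delta=e^{-aK}/3$, and the size assumption ensures that $|U|>1$. Choose $h\in U\setminus\{0\}$. Then \eqref{static} yields
\[
1\le\sqrt2\,e^{aK}\cdot2\delta=\frac{2\sqrt2}3<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmB}]
If $|S||\Sigma|\le p/4$, then $\cC(S,\Sigma)\le3$ by \eqref{DSbound}. Otherwise $\max(|S|,|\Sigma|)>\sqrt p/2$. Choose the absolute constant $C_0$ so large that, for all $K\ge1$,
\[
B+1\le e^{C_0K}\qquad\text{and}\qquad600KB^9\le\tfrac12e^{C_0K}-\log2.
\]
If $\log p\ge e^{C_0K}$, then Theorem \ref{large} applies and gives the claim.
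\end{proof}

\subsection{Small primes}

Chebotarev's theorem states that, for $p$ prime, every square submatrix of $(e(x\xi/p))_{x,\xi\in\Z_p}$ is nonsingular; see \cite{Ta}. The standard norm argument for algebraic integers turns it into a crude estimate.

\begin{lemma}\label{cheb}
If $|S|+|\Sigma|\le p$, then $\cC(S,\Sigma)\le1+p^{p^2}$.
\end{lemma}

\begin{proof}
We may assume that $n=|\Sigma|\ge1$. Choose $E\subseteq S^c$ with $|E|=n$, and let $V=(e(x\xi/p))_{x\in E,\,\xi\in\Sigma}$. The determinant of $V$ is a nonzero algebraic integer in the $p$-th cyclotomic field. The product of its $p-1$ conjugates has modulus at least $1$. By Hadamard's inequality, each conjugate has modulus at most $n^{n/2}$. Hence $|\det V|\ge n^{-n(p-2)/2}$.

All singular values of $V$ are at most $n$, so the least one is at least $n^{-np/2}$. For $f\in PW_\Sigma$ we have $f|_E=p^{-1/2}V\widehat f|_\Sigma$, and therefore
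\[
\norm f\le\sqrt p\,n^{np/2}\norm{f\un_{S^c}}\le p^{p^2}\norm{f\un_{S^c}}.
\]
Lemma \ref{basic}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\log p\ge e^{C_0K}$, apply Theorem \ref{thmB}. Otherwise, Lemma \ref{cheb} gives
\[
\cC(S,\Sigma)\le\exp(p^3)\le\exp\exp\bigl(3e^{C_0K}\bigr).
\]
Thus we may take $C_1=C_0+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroS}]
Let the chosen spikes be indexed by $S$ and the chosen characters by $\Sigma$. Since $|S||\Sigma|\le(|S|+|\Sigma|)^2/4$, condition \eqref{hyp} holds. A combination of the chosen elements has the form $g+f$, with $g$ supported in $S$ and $f\in PW_\Sigma$. Its coefficient vector has norm at most $\norm g+\norm f$. Now
\[
\norm f\le\cC(S,\Sigma)\norm{f\un_{S^c}}\le\cC(S,\Sigma)\norm{g+f},
\]
and so $\norm g+\norm f\le(1+2\cC(S,\Sigma))\norm{g+f}$. The first claim follows from Theorem \ref{thmA}. The second follows from Theorem \ref{thmB} with $K=C_0^{-1}\log\log p$.
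\end{proof}

\subsection{Explicit estimates for the Gaussian}

The lower bound uses the discrete Gaussian, as in \cite{BLM}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thmB}]
Let $R\ge0$ be the largest integer with $2R+1\le\sqrt{Kp}$, and let $S=\Sigma=\{-R,\dots,R\}$. Since $K\le p/4$, these sets satisfy \eqref{hyp}. Also $3(R+1)>\sqrt{Kp}$. Put
\[
\phi(x)=\sum_{n\in\Z}e^{-\pi(x+np)^2/p}.
\]
Poisson summation gives $\widehat\phi=\phi$ and
\[
\norm\phi^2\ge\sum_{k\in\Z}e^{-2\pi k^2/p}\ge\sqrt{p/2}.
\]
For $|x|\le p/2$ we have $(x+np)^2-x^2\ge p^2(n^2-|n|)$, so that $\phi(x)\le4e^{-\pi x^2/p}$. If in addition $|x|>R$, then $x^2/p\ge K/9$. Hence
\[
\norm{\phi\un_{S^c}}^2\le16e^{-\pi K/9}\sum_{k\in\Z}e^{-\pi k^2/p}\le32\sqrt p\,e^{-\pi K/9}\le49e^{-K/3}\norm\phi^2.
\]
Inserting $\phi$ in \eqref{ann} gives $\cC(S,\Sigma)\ge e^{K/6}/14$.
\end{proof}

\begin{remark}\label{open}
Lemma \ref{flow} holds for all odd primes and all $K$. The restriction $K\le C_0^{-1}\log\log p$ comes only from Proposition \ref{key}, which we use at a precision exponentially small in $K$. Whether the bound $e^{C_0K}$ holds without this restriction remains open.
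\end{remark}

\section{Subgroups, blind spots and condition numbers}\label{sec4}

We return to an arbitrary finite abelian group. Given $K\ge1$ and $0<\theta<1$, set
\[
n=\lceil4K\rceil,\qquad\gamma=\frac\theta{4Kn},\qquad m=\lceil1/\gamma\rceil,
\]
and define thresholds by
\[
\tau_0=\frac12,\qquad\eta_i=\frac{\tau_i\sqrt\gamma}3,\qquad\tau_{i+1}=\Bigl(\frac{\eta_i}4\Bigr)^{n+1}.
\]
The following result is an explicit form of Theorem \ref{thmC}.

\begin{theorem}\label{sub}
Let $\eps=\tau_m/(40\sqrt K)$. Suppose that $|S||\Sigma|\le K|G|$ and $\cC(S,\Sigma)>1+1/\eps$. Then there are a subgroup $H$ and a point $x\in G$ such that
\[
|H|\ge|S|\exp(-600K\eps^{-9})\qquad\text{and}\qquad|S\cap(x+H)|\ge(1-\theta)|H|.
\]
\end{theorem}

\begin{proof}
The hypothesis implies that $s=|S|\ge1$ and that an $\eps$-hidden signal exists. Take $u$ and $U$ from Proposition \ref{key}, with $\delta=\tau_m$, and let $H$ be the subgroup generated by $U$. It has the required size. We shall find a subset of $S$ that is almost invariant under $H$.

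\smallskip
\emph{Step 1: choice of a level set.} The $m$ sets $L_{\tau_{i+1}}(u)\setminus L_{\tau_i}(u)$, $0\le i<m$, are disjoint subsets of $S$. Fix an index $i$ for which this set has at most $\gamma s$ elements, and write
\[
\tau=\tau_i,\qquad\tau'=\tau_{i+1},\qquad\eta=\eta_i,\qquad L=L_{\tau'}(u).
\]
Then $\delta\le\tau'\le\eta\le1/6$. By Lemma \ref{level},
\begin{equation}\label{L}
\norm{u\un_{L^c}}\le2\tau',\qquad|L|\ge\frac s{2K},\qquad|L\setminus L_\tau(u)|\le\gamma s.
\end{equation}

\smallskip
\emph{Step 2: independent translates with almost the same support.} For a sequence $v_0=0,v_1,\dots,v_k$ in $H$, with $k\le n$, put
\[
W_j=\vect\{T_{v_0}u,\dots,T_{v_j}u\},\qquad A_j=\bigcup_{l\le j}(L-v_l).
\]
Call the sequence \emph{admissible} if
\[
\eta\le\dist(T_{v_j}u,W_{j-1})\le2\eta\qquad(1\le j\le k).
\]
The sequence consisting of $v_0$ alone is admissible. Fix an admissible sequence of maximal length.

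Let $w=\sum_{l\le j}c_lT_{v_l}u\in W_j$. If $j\ge1$, then $|c_j|\le\norm w/\eta$ and $\norm{w-c_jT_{v_j}u}\le(1+1/\eta)\norm w$. By induction on $j$,
\[
\sum_{l\le j}|c_l|\le\bigl(2(1+1/\eta)^j-1\bigr)\norm w\le2(2/\eta)^n\norm w.
\]
By \eqref{L}, each $T_{v_l}u$ has norm at most $2\tau'$ outside $L-v_l$. Therefore
\begin{equation}\label{W}
\norm{w\un_{A_j^c}}\le4\tau'(2/\eta)^n\norm w\le\eta\norm w\qquad(w\in W_j).
\end{equation}

We claim that, for $v\in G$ and $j\le k$,
\begin{equation}\label{star}
\dist(T_vu,W_j)\le2\eta\quad\Longrightarrow\quad|(L-v)\setminus A_j|\le2\gamma s.
\end{equation}
Indeed, applying \eqref{W} to the projection of $T_vu$ onto $W_j$ gives $\norm{(T_vu)\un_{A_j^c}}\le3\eta$. On $L_\tau(u)-v$ we have $|T_vu|>\tau/\sqrt s$. Hence this set has at most $9\eta^2s/\tau^2=\gamma s$ points outside $A_j$, and \eqref{star} follows from \eqref{L}.

Applying \eqref{star} to $v_1,\dots,v_k$ in turn, we get
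\begin{equation}\label{Ak}
|A_k\setminus L|\le2k\gamma s.
\end{equation}

\smallskip
\emph{Step 3: the sequence is short.} By \eqref{Ak}, $|A_k|\le s+2n\gamma s\le2s$. The space $W_k\subseteq PW_\Sigma$ has dimension $k+1$. By \eqref{W}, each of its unit vectors satisfies $\norm{w\un_{A_k}}^2\ge1/2$. Lemma \ref{basic}(ii) gives $(k+1)/2\le2K$. Thus $k<n$.

\smallskip
\emph{Step 4: almost invariance.} We claim that $\dist(T_vu,W_k)<\eta$ for every $v\in H$. Suppose that this fails for some $v$. As $G$ is finite, $v$ is a sum of elements of $U$. Along the partial sums, the distance to $W_k$ starts at $0$ and changes by at most $\delta\le\eta$ at each step. At the first partial sum where it reaches $\eta$, it is at most $2\eta$. Since $k<n$, this partial sum extends the admissible sequence, contrary to maximality.

By \eqref{star}, \eqref{Ak} and \eqref{L}, every $v\in H$ now satisfies
\[
|(L-v)\setminus L|\le2(k+1)\gamma s\le2n\gamma s=\frac{\theta s}{2K}\le\theta|L|.
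\]
Summing over $v\in H$ gives
\[
\sum_{x\in L}|L\cap(x+H)|=\sum_{v\in H}|(L-v)\cap L|\ge(1-\theta)|L||H|.
\]
Hence $|L\cap(x+H)|\ge(1-\theta)|H|$ for some $x\in L$. Since $L\subseteq S$, the proof is complete.
\end{proof}

Theorem \ref{sub} does not use Theorem \ref{naz}. It yields a second proof of the uniform bound for primes, valid in a wider range of sizes.

\begin{coro}\label{corotheta}
For $K\ge1$ and $0<\theta<1$ there is a constant $C'(K,\theta)$ such that $\cC(S,\Sigma)\le C'(K,\theta)$ for every prime $p$ and all $S,\Sigma\subseteq\Z_p$ with
\[
|S|+|\Sigma|\le p,\qquad\max(|S|,|\Sigma|)\le(1-\theta)p,\qquad|S||\Sigma|\le Kp.
\]
\end{coro}

\begin{proof}
By symmetry, assume that $|S|\ge|\Sigma|$. Apply Theorem \ref{thmC} with $\theta/2$ in place of $\theta$. If its first alternative holds, we are done. In the second alternative, $H=\Z_p$ is impossible because $|S|\le(1-\theta)p$. Hence $H=\{0\}$, and $|\Sigma|\le|S|\le D$. If $p\ge4D^2$, then \eqref{DSbound} gives $\cC(S,\Sigma)\le3$. If $p<4D^2$, then Lemma \ref{cheb} gives a bound that depends only on $D$.
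\end{proof}

\begin{remark}
None of the three size conditions in Corollary \ref{corotheta} can be dropped. Without the first, a dimension count gives a nonzero signal in $PW_\Sigma$ that vanishes off $S$. The second is needed by Remark \ref{nec}, and the third by the lower bound in Theorem \ref{thmB}.
\end{remark}

\end{document}
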